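\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title{Tree modules in complete families of quiver representations}
\author{Claude}
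\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quiver representation can be replaced by one whose coefficient quiver is a forest, keeping its semistability and the types of two filtrations by subrepresentations. This fails for three filtrations. The result follows from a general valuative criterion for a family of representations to contain a forest module. We deduce that the moment cone of an acyclic quiver, or of a locus defined by two filtrations, is the union of the moment cones of finitely many forest modules. We do not prove Ringel's conjecture that every root carries an indecomposable tree module. We prove its induction step for every root with an indecomposable representation outside the null cone, and we prove the conjecture for the roots obtained by attaching suitable exceptional representations to a stable one.
\end{abstract}
\maketitle

\section{Introduction}

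This paper concerns the existence of tree modules with prescribed properties. Ringel proved that exceptional representations of quivers are tree modules \cite{RingelTree}. He conjectured that every positive root is the dimension vector of an indecomposable tree module \cite[Problem 9]{RingelProblem}. The conjecture holds for generalized Kronecker quivers \cite{WeistKronecker, RingelKronecker} and, by a theorem of Weist, for all Schur roots \cite{WeistTree}. Further constructions appear in \cite{KinserWeist, WeistRecursive, Wiedemann}.

Most of these constructions glue smaller tree modules. To glue, one needs tree modules that have few homomorphisms and many extensions with respect to the other pieces. The first requirement is open and can be enforced by stability. The second is closed and can be enforced by prescribing subrepresentations. Our main result allows both requirements to be imposed at once, in any dimension vector and for any stability condition. This falls short of proving Ringel's conjecture. The case that we cannot treat is stated in Problem \ref{prob-left}.

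We fix an algebraically closed field $k$, of any characteristic. Quivers are finite and may have loops unless they are said to be acyclic.

\subsection{Forest modules and complete families}
Let $Q$ be a quiver and $\alpha$ a dimension vector. Fix vector spaces $V_i$ of dimension $\alpha_i$ and put
$$V=\bigoplus_{i} V_i,\qquad R=\bigoplus_{\rho: i\to j}\Hom(V_i,V_j),\qquad G=\prod_i \GL(V_i).$$
We write $|\alpha|=\dim V$.

\begin{definition}[Forest module]
Choose a basis of each $V_i$. The {\em coefficient quiver} of $x\in R$ has the basis vectors as vertices and one arrow for each nonzero entry of each matrix $x_\rho$. We call $x$ a {\em forest module} if, for some choice of bases, the underlying graph of this quiver has no cycles. If the graph is also connected, $x$ is a {\em tree module}.
\end{definition}

Rescaling the bases makes all nonzero entries of a forest module equal to $1$. Hence each dimension vector has only finitely many forest modules up to isomorphism. An indecomposable forest module is a tree module.

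The {\em type} of a filtration $0=F_0\subset\cdots\subset F_m=V$ by graded subspaces is the sequence of dimension vectors of the $F_a$. Given two types $\bd$ and $\be$, let $Z(\bd,\be)\subset R$ be the set of representations that have a filtration by subrepresentations of type $\bd$ and another of type $\be$. This set is closed because flag varieties are projective. It may be reducible. For the trivial types it is all of $R$.

Let $K$ be an algebraic closure of $k((t))$ and let $\OO\subset K$ be its valuation ring. The residue field of $\OO$ is $k$.

\begin{definition}[Complete family]
A locally closed $G$-stable subset $U\subset R$ is {\em complete} if every point of $U(K)$ is conjugate under $G(K)$ to a point of $R(\OO)$ whose reduction lies in $U$.
\end{definition}

No uniqueness is required. A closed $G$-stable subset of a complete family is complete.

\subsection{Results}

\subsubsection{Results on forest modules}
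Everything in the paper rests on the following criterion.

\begin{theorem}\label{thm-criterion}
Let $U$ be a nonempty $G$-stable open subset of $Z(\bd,\be)$. If $U$ is complete, then it contains a forest module. The forest basis can be chosen so that filtrations by subrepresentations of types $\bd$ and $\be$ are spanned by basis vectors.
\end{theorem}

Let $\lambda$ be a dominant weight of $G$ and let $\LL_\lambda$ be the associated ample equivariant line bundle on the partial flag variety $G/P_\lambda$. We call $x\in R$ {\em $\lambda$-semistable} if, for some $n\geq 1$, there is a $G$-equivariant polynomial map $R\to H^0(G/P_\lambda,\LL_\lambda^n)$ that does not vanish at $x$.

When $\lambda$ is a character, this is King's notion \cite{King}, which we use with the following signs. Given a linear form $\theta$ on $\ZZ^{Q_0}$, a representation $M$ is {\em $\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\leq 0$ for all subrepresentations $N$. It is {\em $\theta$-stable} if, in addition, $M\neq0$ and the inequality is strict for $0\neq N\neq M$.

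\begin{theorem}\label{thm-semistable}
Let $Q$ be acyclic and let $\lambda$ be a dominant weight. If $Z(\bd,\be)$ contains a $\lambda$-semistable representation, then it contains a $\lambda$-semistable forest module.
\end{theorem}

\begin{example}\label{ex-sharp}
Let $Q$ have a sink $0$ and arrows $i\to 0$ for $1\leq i\leq n$, and take $\alpha=(2;1,\dots,1)$. A representation whose maps are nonzero determines points $p_1,\dots,p_n\in\PP^1$. It is a forest module exactly when, in some coordinates, at most one of the $p_i$ differs from $0$ and $\infty$. Indeed, two such points produce a cycle of length four.

For $n=4$, the open set of distinct points contains no forest module. Thus completeness is needed in Theorem \ref{thm-criterion}.

For $n=6$, take $\theta=(-3;1,\dots,1)$. Each of the conditions $p_1=p_2$, $p_3=p_4$ and $p_5=p_6$ asks for a subrepresentation with a given dimension vector. A configuration satisfying all three is semistable exactly when $p_1,p_3,p_5$ are distinct, and then it is not a forest module. Thus Theorems \ref{thm-criterion} and \ref{thm-semistable} are false for three filtrations.
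\end{example}

In characteristic zero, the {\em moment cone} $\Delta(Z)$ of a closed $G$-stable subset $Z\subset R$ consists of the rational dominant weights $\lambda$ such that the irreducible module of highest weight $n\lambda$ occurs in $k[Z]$ for some $n\geq1$.

\begin{corollary}\label{cor-moment}
Let $Q$ be acyclic and let $k$ have characteristic zero. Then
$$\Delta(Z(\bd,\be))=\bigcup_x \Delta(\overline{Gx}),$$
where $x$ runs over the finitely many isomorphism classes of forest modules in $Z(\bd,\be)$.
\end{corollary}

\subsubsection{Results on Ringel's conjecture}
For an acyclic quiver, the {\em null cone} is the common zero set in $R$ of the nonconstant semi-invariants. The next theorem is the induction step of Ringel's conjecture away from the null cone.

\begin{theorem}\label{thm-reduction}
Let $Q$ be acyclic. Suppose that some indecomposable representation of dimension vector $\alpha$ lies outside the null cone. Then there are a quiver $Q'$ and a positive root $\alpha'$ of $Q'$ with $|\alpha'|<|\alpha|$ such that the indecomposable tree modules of dimension vector $\alpha'$ inject, up to isomorphism, into those of dimension vector $\alpha$.
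\end{theorem}

Call a nonzero dimension vector {\em $\theta$-minimal} if it has $\theta$-semistable representations and all of them are stable. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$.

\begin{theorem}\label{thm-attach}
Let $Q$ be acyclic, let $\beta$ be $\theta$-minimal and let $Y$ be any $\theta$-stable representation of dimension vector $\beta$. Let $E$ and $E'$ be exceptional representations such that $\theta$ is negative on all nonzero subrepresentations of $E$ and positive on all nonzero quotients of $E'$. Then
$$\beta+a\dimv E'+b\dimv E$$
is the dimension vector of an indecomposable tree module whenever $0\leq a\leq \ext(Y,E')$ and $0\leq b\leq \ext(E,Y)$.
\end{theorem}

If $Y$ is already a tree module, Theorem \ref{thm-attach} is the gluing used by Ringel and Weist \cite{RingelReflection, WeistTree}. What is new is that $Y$ is arbitrary, so that $a$ and $b$ may be as large as the dimensions of the extension groups anywhere on the moduli space.

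Theorem \ref{thm-reduction} leaves the following case of the induction, which we do not settle.

\begin{problem}\label{prob-left}
Construct an indecomposable tree module for each root of an acyclic quiver whose indecomposable representations all lie in the null cone.
\end{problem}

The proof of Theorem \ref{thm-criterion} uses the reduction steps of Belitskii's algorithm, in the form given by Sergeichuk \cite{Sergeichuk}. That algorithm produces a forest unless it meets a block that transforms by conjugation. We always choose the smallest rank that occurs in $U$. This choice preserves completeness, and completeness rules out such a block.

\subsection*{Organization of the paper}
Section \ref{sec-prelim} contains facts about roots and gluing. Theorem \ref{thm-criterion} is proved in \S\ref{sec-criterion}, and its consequences for semistability in \S\ref{sec-semistable}. The applications to Ringel's conjecture are in \S\ref{sec-ringel}.

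\section{Preliminaries}\label{sec-prelim}

The arguments in this section are standard. We include them because we need them for quivers with loops.

\subsection{Roots}
Let $\langle\, ,\rangle$ be the Euler form of a quiver, so that
$$\langle \dimv M,\dimv N\rangle=\hom(M,N)-\ext(M,N),$$
and let $(\, ,)$ be its symmetrization. The Weyl group is generated by the reflections $s_i(\nu)=\nu-(\nu,e_i)e_i$ at the loop-free vertices. The {\em fundamental set} consists of the nonzero dimension vectors $\nu$ with connected support and $(\nu,e_i)\leq0$ for all $i$. Up to sign, the roots are the Weyl conjugates of the vectors $e_i$ and of the elements of the fundamental set.

Roots have connected support, and $s_i$ permutes the positive roots other than $e_i$. By Kac's theorem, the positive roots are the dimension vectors of the indecomposable representations \cite{Kac, KacSurvey}.

\begin{lemma}\label{lem-roots}
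Let $\Gamma$ and $\Gamma'$ be quivers. Let $\varphi:\ZZ^{\Gamma_0}\to\ZZ^{\Gamma_0'}$ be a linear map that preserves the symmetric forms and sends every $e_a$ to a positive root. Then $\varphi$ sends positive roots to positive roots.
\end{lemma}

\begin{proof}
Since $\varphi$ preserves nonnegativity, it suffices to show that it sends roots to roots. If $a$ is loop-free, then $\varphi(e_a)$ is a real root. In this case $\varphi$ intertwines $s_a$ with the reflection in $\varphi(e_a)$, which belongs to the Weyl group of $\Gamma'$. So we need only treat a vector $n$ in the fundamental set of $\Gamma$.

Put $\gamma_a=\varphi(e_a)$ and $\nu=\varphi(n)$. We have $(\nu,\gamma_a)\leq 0$ for all $a$. If $(\nu,e_i)>0$, then $i$ is loop-free and no $\gamma_a$ equals $e_i$. We may therefore replace $\varphi$ by $s_i\varphi$, which decreases $|\nu|$. After finitely many replacements, $(\nu,e_i)\leq0$ for all $i$.

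If $a\neq b$ are adjacent in $\Gamma$, then $(\gamma_a,\gamma_b)<0$, so the supports of $\gamma_a$ and $\gamma_b$ meet or are joined by an arrow. Hence $\nu$ has connected support and lies in the fundamental set.
\end{proof}

\subsection{Gluing}
The group $\Ext^1(M,N)$ is a quotient of
$$C(M,N)=\bigoplus_{\rho:i\to j}\Hom(M_i,N_j).$$
Consequently, once bases of $M$ and $N$ are chosen, $\Ext^1(M,N)$ has a basis represented by matrix units.

Let $W_1,\dots,W_r$ be representations of $Q$ with $\hom(W_j,W_l)=\delta_{jl}$. Their {\em Ext-quiver} $\Gamma$ has vertices $1,\dots,r$ and $\ext(W_j,W_l)$ arrows from $j$ to $l$. Its Euler form is given by $\langle e_j,e_l\rangle=\langle\dimv W_j,\dimv W_l\rangle$. The next lemma is an explicit form of Ringel's simplification \cite{RingelSpecies}. The functor in its proof is the one studied by Weist \cite{WeistRecursive}.

\begin{lemma}\label{lem-local}
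The category of nilpotent representations of $\Gamma$ is equivalent to the category of representations of $Q$ filtered by the $W_j$, by an exact functor sending the simple representation $S_j$ to $W_j$. If the $W_j$ are tree modules, the functor can be chosen to send tree modules to tree modules.
\end{lemma}

\begin{proof}
To the arrows $\sigma:j\to l$ of $\Gamma$, assign matrix units $\varepsilon_\sigma\in C(W_j,W_l)$ that represent a basis of $\Ext^1(W_j,W_l)$. For a representation $N$ of $\Gamma$, let $\Phi(N)$ have underlying space $\bigoplus_j W_j\otimes N_j$, with an arrow $\rho$ of $Q$ acting by
$$\sum_j (W_j)_\rho\otimes 1+\sum_\sigma(\varepsilon_\sigma)_\rho\otimes N_\sigma.$$
The functor $\Phi$ is exact and induces isomorphisms on $\Hom$ and $\Ext^1$ between the $S_j$. Higher extension groups vanish for both quivers. By the five lemma and induction on length, $\Phi$ induces isomorphisms on $\Hom$ and $\Ext^1$ between any two nilpotent representations. It is therefore fully faithful on these, and its essential image is closed under extensions. This proves the first statement.

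Suppose that we use tree bases for the $W_j$ and that $N$ is a tree module. Then $N$ is nilpotent. The coefficient quiver of $\Phi(N)$ is obtained from that of $N$ by replacing each vertex by a tree and each arrow by a single arrow between the corresponding trees. Hence it is a tree.
\end{proof}

\begin{lemma}[compare \cite{RingelReflection, WeistTree}]\label{lem-top}
Let $Y$ be an indecomposable tree module and let $E$ be exceptional.
\begin{enumerate}
\item If $\Hom(Y,E)=0$ and $0\leq b\leq\ext(E,Y)$, there is an exact sequence $0\to Y\to M\to E^b\to0$ with $M$ an indecomposable tree module.
\item If $\Hom(E,Y)=0$ and $0\leq a\leq\ext(Y,E)$, there is an exact sequence $0\to E^a\to M\to Y\to0$ with $M$ an indecomposable tree module.
\end{enumerate}
\end{lemma}

\begin{proof}
The two statements are dual, so we prove the first. We have $\End(E)=k$, and $E$ is a tree module by \cite{RingelTree}. Choose $b$ matrix units whose classes in $\Ext^1(E,Y)$ are linearly independent. The extension $M$ that they define is a tree module.

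Let $f$ be an idempotent endomorphism of $M$. It preserves $Y$ because $\Hom(Y,E)=0$. Replacing $f$ by $1-f$ if necessary, we may assume that $f(Y)=0$. The induced endomorphism $\bar f$ of $E^b$ then lifts to a map $E^b\to M$, so the pullback of the extension along $\bar f$ splits. By linear independence, $\bar f=0$. Thus $f(M)\subset Y$ and $f=f^2=0$.
\end{proof}

\section{Forest modules in complete families}\label{sec-criterion}

We now prove Theorem \ref{thm-criterion}. We regard $R$ as a bimodule over $\prod_i\End(V_i)$ by composition, and we write $[g,x]=gx-xg$.

Suppose that bases of the $V_i$ are given. Divide the resulting basis of $V$ into a sequence of nonempty ordered sets, each contained in one $V_i$. We call their spans $V^1,\dots,V^r$ {\em strips}. A {\em block} is a summand $\Hom(V^a,V^b)$ of $R$. It is specified by an arrow $i\to j$ together with strips $V^a\subset V_i$ and $V^b\subset V_j$.

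\begin{definition}[Stage]\label{def-stage}
A {\em stage} consists of a sequence of strips, an equivalence relation on them under which equivalent strips have equal dimension, a subalgebra $\Lambda\subset\prod_i\End(V_i)$, a subspace $L\subset R$ and a point $x_0\in R$, subject to the following conditions.
\begin{enumerate}
\item We have $\Lambda=\Lambda_0\oplus\Lambda_+$. Here $\Lambda_0$ consists of all maps that preserve every strip and have the same matrix on equivalent strips. Every element of $\Lambda_+$ sends each $V^a$ into $V^1\oplus\cdots\oplus V^{a-1}$.
\item The subspace $L$ is a sum of blocks and a $\Lambda$-subbimodule of $R$, and $[\Lambda,x_0]\subset L$.
\item The point $x_0$ vanishes in the blocks of $L$, and each of its nonzero blocks is an identity matrix. The graph whose vertices are the strips and whose edges are these nonzero blocks is a forest. Its components are the equivalence classes.
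\end{enumerate}
\end{definition}

By (3), the coefficient quiver of $x_0$ is a disjoint union of copies of the trees in this forest. Thus $x_0$ is a forest module. Moreover, $[\Lambda_0,x_0]=0$. By (2), the group $\Lambda^\times$ preserves the affine space $S=x_0+L$, since
\begin{equation}\label{eq-action}
g(x_0+l)g^{-1}=x_0+[g,x_0]g^{-1}+glg^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Call a stage {\em admissible} if $S\subset Z(\bd,\be)$, the set $U\cap S$ is nonempty, and the following condition holds.
\begin{itemize}
\item[$(*)$] Every point of $(U\cap S)(K)$ is conjugate under $(\Lambda\otimes K)^\times$ to a point of $S(\OO)$ whose reduction lies in $U$.
\end{itemize}
We first construct an admissible stage. We then show that an admissible stage with $L\neq0$ can be replaced by one with a smaller $S$.

\subsection*{Step 1: The first stage}
Consider the triples $(x,F,F')$ in which $x\in U$ and $F,F'$ are filtrations of $x$ of types $\bd,\be$. Choose a triple that maximizes
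$$\sum_{p,q}\dim(F_p\cap F'_q).$$
Two flags in a vector space have a common adapted basis. Choose such a basis in each $V_i$. The {\em level} of a basis vector is the pair $(p,q)$ of least indices for which it lies in $F_p\cap F'_q$. Form strips from the basis vectors with the same vertex and the same level, and order the strips so that $p+q$ is nondecreasing.

Let $\Lambda\subset\prod_i\End(V_i)$ and $L\subset R$ consist of the elements that preserve both filtrations. With $x_0=0$ and the trivial equivalence relation, these data form a stage. We have $S=L\subset Z(\bd,\be)$ and $x\in U\cap S$.

To prove $(*)$, take $y\in(U\cap S)(K)$. By completeness there is $g\in G(K)$ such that $z=gyg^{-1}$ lies in $R(\OO)$ and its reduction $\bar z$ lies in $U$. Intersecting $gF$ and $gF'$ with $V\otimes\OO$ gives filtrations by direct summands. Their reductions $\bar F$ and $\bar F'$ are filtrations of $\bar z$ of types $\bd$ and $\be$.

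The direct summand $gF_p\cap gF'_q\cap (V\otimes\OO)$ has rank $\dim(F_p\cap F'_q)$, and its reduction is contained in $\bar F_p\cap\bar F'_q$. By maximality, all these inclusions are equalities. We can therefore lift a graded basis adapted to $\bar F$ and $\bar F'$ to a graded basis of $V\otimes\OO$ adapted to $gF$ and $gF'$. It follows that there is $h\in G(\OO)$ such that $hg$ preserves $F$ and $F'$. Then $hg\in(\Lambda\otimes K)^\times$, and $hzh^{-1}$ is a point of $S(\OO)$ with reduction in $U$.

\subsection*{Step 2: Choosing a block}
Suppose that we have an admissible stage with $L\neq0$. Among the blocks of $L$, choose $B=\Hom(V^a,V^b)$ with $b-a$ maximal. Let $L'$ be the sum of the other blocks of $L$.

Multiplication by $\Lambda_+$ on either side sends a block into a sum of blocks with smaller values of $b-a$. Hence
\begin{equation}\label{eq-radical}
\Lambda_+L+L\Lambda_+\subset L'.
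\end{equation}
In particular, $L'$ is a subbimodule. Write $y_B$ for the component of $y$ in $B$, and define
$$\delta:\Lambda_+\to B,\qquad \delta(f)=[f,x_0]_B.$$
Since $\Lambda_0$ commutes with $x_0$, this is a map of $\Lambda_0$-bimodules. The bimodule $B$ is simple, so $\delta$ is surjective or zero.

In Steps 3 and 4 we choose an element $N\in B$ and put
$$x_0'=x_0+N,\qquad S'=x'_0+L',\qquad \Lambda'=\{g\in\Lambda : [g,x_0']\in L'\}.$$
Then $\Lambda'$ is a subalgebra. Suppose that $g\in(\Lambda\otimes K)^\times$ and that both $y$ and $gyg^{-1}$ lie in $S'(K)$. Then $[g,y]\in L'\otimes K$, so $g\in\Lambda'\otimes K$.

Consequently, to prove that the new stage is admissible, it suffices to verify two things.
\begin{enumerate}
\item[(i)] The set $U\cap S'$ is nonempty.
\item[(ii)] Suppose that $z\in S(\OO)$ has reduction in $U$ and is $(\Lambda\otimes K)^\times$-conjugate to a point of $S'(K)$. Then $z$ is $(\Lambda\otimes\OO)^\times$-conjugate to a point of $S'(\OO)$.
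\end{enumerate}

\subsection*{Step 3: The map $\delta$ is surjective}
Take $N=0$. Then $\Lambda'=\Lambda_0\oplus\ker\delta$, and we obtain a stage with the same strips and the same equivalence relation.

By \eqref{eq-action} and \eqref{eq-radical}, conjugation by $1+f$ with $f\in\Lambda_+$ adds $\delta(f)$ to the $B$-component of a point of $S$. The map $\delta$ is surjective over both $k$ and $\OO$. Hence every point of $S$ over either ring can be moved into $S'$. This proves (i) and (ii).

\subsection*{Step 4: The map $\delta$ is zero and $V^a$, $V^b$ are inequivalent}
Write $g_a$ and $g_b$ for the diagonal blocks of $g\in\Lambda$ on the two strips. When $\delta=0$, formulas \eqref{eq-action} and \eqref{eq-radical} give
\begin{equation}\label{eq-block}
(gyg^{-1})_B=g_b\,y_B\,g_a^{-1}\qquad (y\in S).
\end{equation}
As the strips are inequivalent, $g_a$ and $g_b$ can be chosen independently.

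Let $m$ be the least rank of $y_B$ for $y\in U\cap S$. Let $N$ send the last $m$ basis vectors of $V^a$, in order, to the first $m$ basis vectors of $V^b$, and let it kill the others. Then (i) holds by \eqref{eq-block}.

For $z$ as in (ii), the matrix $z_B$ has rank $m$ over $K$. By the choice of $m$, its reduction has rank at least $m$. Thus $z_B$ has an $m\times m$ minor that is a unit, and it can be brought to the form $N$ by row and column operations over $\OO$. This proves (ii).

It remains to describe the new stage. Cut every strip equivalent to $V^a$ just before its last $m$ basis vectors. Cut every strip equivalent to $V^b$ just after its first $m$ basis vectors. Discard empty pieces. The two old equivalence classes are replaced by the following three:
\begin{itemize}
\item the first pieces of the strips equivalent to $V^a$;
\item their second pieces, together with the first pieces of the strips equivalent to $V^b$;
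\item the second pieces of the strips equivalent to $V^b$.
\end{itemize}

An element $g\in\Lambda$ belongs to $\Lambda'$ exactly when $g_bN=Ng_a$. This says that $g_a$ and $g_b$ are upper triangular with respect to the cuts, and that the second diagonal block of $g_a$ equals the first diagonal block of $g_b$. Hence condition (1) of Definition \ref{def-stage} holds. Condition (2) holds by construction.

For condition (3), note that each identity block of $x_0$ is cut into identity blocks. The first and third of the new classes carry copies of the two old trees. The second carries a copy of each, and these two copies are joined by the single edge $N$. Thus the new graph is a forest with the required components.

\subsection*{Step 5: The remaining case does not occur}
Suppose that $\delta=0$ and that $V^a$ and $V^b$ are equivalent. Then $g_a=g_b$ in \eqref{eq-block}. Hence the trace of the matrix $y_B$ is a $\Lambda^\times$-invariant function on $S$.

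Choose $y\in U\cap S$ and a diagonal matrix unit $\varepsilon\in B$. Since $U\cap S$ is open in $S$, it contains all but finitely many points of the line $y+k\varepsilon$. Therefore
$$y+t^{-1}\varepsilon\in (U\cap S)(K).$$
The trace of the $B$-component of this point does not lie in $\OO$. So no conjugate of the point lies in $S(\OO)$, contrary to $(*)$.

\subsection*{Step 6: Conclusion}
Each application of Step 3 or Step 4 decreases $\dim L$. We eventually reach an admissible stage with $L=0$. Then $U\cap S\neq\emptyset$ says that the forest module $x_0$ lies in $U$.

The bases have not changed since Step 1, and $x_0$ lies in the space $S$ of that step. Hence it preserves the filtrations $F$ and $F'$, which are spanned by basis vectors.
\end{proof}

\section{Semistable forest modules}\label{sec-semistable}

In this section $Q$ is acyclic. We use semistable reduction in the following form \cite[Theorem 4.1]{Seshadri}. Let a reductive group $G$ act on a projective variety $X$ with an ample equivariant line bundle. Then every point of $X^{ss}(K)$ is conjugate under $G(K)$ to a point whose specialization is semistable.

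\begin{proposition}\label{prop-complete}
The set $U_\lambda\subset R$ of $\lambda$-semistable representations is open and complete.
\end{proposition}

\begin{proof}
Openness is immediate from the definition. Since $Q$ is acyclic, there are integers $c_i$ with $c_j>c_i$ for every arrow $i\to j$. They define a central one-parameter subgroup of $G$ that acts on $R$ with positive weights. It acts on $H^0(G/P_\lambda,\LL_\lambda^n)$ with weight $nc$, where $c$ does not depend on $n$. Hence every nonzero equivariant polynomial map $R\to H^0(G/P_\lambda,\LL_\lambda^n)$ has degree at most $nc$.

Choose an integer $m>\max(c,0)$. Give
$$X=\PP(R\oplus k)\times G/P_\lambda$$
the exterior product of the $m$-th power of the hyperplane bundle with $\LL_\lambda$. The invariant sections of the $n$-th power of this bundle are the homogenizations, in degree $nm$, of the equivariant maps above. Since $nm>nc$, they all vanish at infinity.

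It follows that $X^{ss}$ is contained in $R\times G/P_\lambda$ and that its image in $R$ is $U_\lambda$. A point of $U_\lambda(K)$ lifts to $X^{ss}(K)$. Applying semistable reduction to the lift and projecting to $R$ proves completeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-semistable}]
The set $U_\lambda\cap Z(\bd,\be)$ is nonempty and open in $Z(\bd,\be)$. It is complete by Proposition \ref{prop-complete}, so Theorem \ref{thm-criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-moment}]
Both sides are stable under positive rational scaling, so we may consider an integral weight $\lambda$. Let $Z\subset R$ be closed and $G$-stable. By the Borel--Weil theorem and complete reducibility, $\lambda\in\Delta(Z)$ if and only if $Z$ meets $U_\lambda$. In particular, $\lambda\in\Delta(\overline{Gx})$ if and only if $x\in U_\lambda$. The corollary now follows from Theorem \ref{thm-semistable}.
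\end{proof}

Stable representations are indecomposable, so we also obtain the following.

\begin{corollary}\label{cor-stable}
Let $\beta$ be $\theta$-minimal and let $Y$ be a $\theta$-stable representation of dimension vector $\beta$ with two filtrations. Then there is a $\theta$-stable tree module of dimension vector $\beta$ with filtrations of the same two types.
\end{corollary}

\section{Indecomposable tree modules}\label{sec-ringel}

We finish by proving Theorems \ref{thm-reduction} and \ref{thm-attach}. Recall from \cite{King} that the $\theta$-semistable representations form an extension-closed abelian subcategory whose simple objects are the $\theta$-stable ones. Recall also that stability is an open condition.

\begin{proof}[Proof of Theorem \ref{thm-reduction}]
Let $M$ be an indecomposable representation of dimension vector $\alpha$ on which a nonconstant semi-invariant does not vanish. The invariants of an acyclic quiver are constant. Hence $M$ is $\theta$-semistable for a form $\theta$ with $\theta(e_i)\neq0$ for some $i$ in the support of $\alpha$.

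Let $X_1,\dots,X_s$ be the distinct stable composition factors of $M$. Denote their multiplicities by $n_a$ and their dimension vectors by $\gamma_a$, and let $\Gamma$ be their Ext-quiver. By Lemma \ref{lem-local} and Kac's theorem, $n=(n_a)$ is a positive root of $\Gamma$.

By induction on $|\gamma_a|$, each $\gamma_a$ is a sum of $\theta$-minimal vectors. Choose such expressions
$$\gamma_a=\sum_{j=1}^r m_{aj}\beta_j,$$
where $\beta_1,\dots,\beta_r$ are distinct. If $\gamma_a$ is itself $\theta$-minimal, use the expression with one term.

By Corollary \ref{cor-stable}, there are stable tree modules $W_j$ of dimension vectors $\beta_j$. They satisfy $\hom(W_j,W_l)=\delta_{jl}$. Let $Q'$ be their Ext-quiver, and regard $m_a=(m_{aj})_j$ as a dimension vector of $Q'$.

We claim that $m_a$ is a root. If $\gamma_a$ is $\theta$-minimal, then $m_a$ is a coordinate vector and the claim holds. Otherwise $X_a$ is not isomorphic to any $W_j$. There are then no nonzero maps between $X_a$ and $W_j$ in either direction, so
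$$(m_a,e_j)=(\gamma_a,\beta_j)\leq0\qquad\text{for all } j.$$

Suppose that the support of $m_a$ is disconnected. Then we can write
$$\bigoplus_jW_j^{m_{aj}}=W'\oplus W'',\qquad \Ext^1(W',W'')=\Ext^1(W'',W')=0,$$
with $W'$ and $W''$ nonzero. Consider the map $(g,x',x'')\mapsto g(x'\oplus x'')g^{-1}$ to the representation space of $\gamma_a$, where $x'$ and $x''$ have the dimension vectors of $W'$ and $W''$. Its differential at $(1,W',W'')$ is surjective. Hence the general representation of dimension vector $\gamma_a$ is decomposable. This is impossible, since $X_a$ is stable and stability is open. Thus $m_a$ lies in the fundamental set, and the claim follows.

The map $e_a\mapsto m_a$ preserves the symmetric forms, because both $(e_a,e_b)$ and $(m_a,m_b)$ equal $(\gamma_a,\gamma_b)$. By Lemma \ref{lem-roots},
$$\alpha'=\sum_a n_am_a$$
is a positive root of $Q'$. We have $\sum_j\alpha'_j\beta_j=\alpha$. If every $\beta_j$ in this sum were a coordinate vector, then $\theta$ would vanish on the support of $\alpha$. Therefore $|\alpha'|<|\alpha|$.

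Finally, apply Lemma \ref{lem-local} to the $W_j$. The resulting fully faithful functor sends indecomposable tree modules of dimension vector $\alpha'$ to indecomposable tree modules of dimension vector $\alpha$, and it reflects isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-attach}]
Let $I\subset Y$ be the sum of the images of all maps $E\to Y$. Since $I$ is a quotient of a power of $E$, we have $\Ext^1(E,I)=0$. Hence
$$\hom(E,Y)=\hom(E,I)=\langle\dimv E,\dimv I\rangle.$$
Let $J$ be the quotient of $Y$ by the intersection of the kernels of all maps $Y\to E'$. It embeds in a power of $E'$, so in the same way
$$\hom(Y,E')=\langle\dimv J,\dimv E'\rangle.$$

By Corollary \ref{cor-stable}, there is a stable tree module $T$ of dimension vector $\beta$ with a subrepresentation $I'$ and a quotient $J'$ satisfying $\dimv I'=\dimv I$ and $\dimv J'=\dimv J$. Then
$$\hom(E,T)\geq\hom(E,I')\geq\langle\dimv E,\dimv I\rangle=\hom(E,Y).$$
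Since $T$ and $Y$ have the same dimension vector, it follows that $\ext(E,T)\geq\ext(E,Y)\geq b$. Using $J'$, we likewise obtain $\ext(T,E')\geq a$.

Evaluating $\theta$ on the image of a homomorphism shows that
$$\Hom(E',T)=\Hom(T,E)=\Hom(E',E)=0.$$
By Lemma \ref{lem-top}(2), there is an exact sequence
$$0\to (E')^a\to T'\to T\to0$$
in which $T'$ is an indecomposable tree module. We have $\Hom(T',E)=0$. The map $\Ext^1(E,T')\to\Ext^1(E,T)$ is surjective, so $\ext(E,T')\geq b$. Applying Lemma \ref{lem-top}(1) to $T'$ gives the required tree module.
\end{proof}

\begin{example}
Take the quiver of Example \ref{ex-sharp} and $\beta=(2;1,\dots,1)$, and let $2\leq m\leq n-2$. Give the $n$ sources positive integer weights with sum $2w$, and give the sink weight $-w$. Choose the weights so that no subset of the sources has total weight $w$, each source has weight less than $w$, and the first $m$ sources together have weight less than $w$. Then $\beta$ is $\theta$-minimal.

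Let $E$ be the exceptional representation that is one-dimensional at the vertices $0,1,\dots,m$ and zero elsewhere. The form $\theta$ is negative on its nonzero subrepresentations, and $\langle\dimv E,\beta\rangle=2-m$. A general representation $Y$ of dimension vector $\beta$ has $\ext(E,Y)=m-2$. A general configuration with $p_1=\cdots=p_m$ is stable and has $\ext(E,Y)=m-1$. So the argument above, with $a=0$, applies up to $b=m-1$, a value that the general stable representation does not reach.
\end{example}

\begin{thebibliography}{99}

\bibitem{Kac} V. G. Kac, Infinite root systems, representations of graphs and invariant theory, {\em Invent. Math.} 56 (1980), 57--92.

\bibitem{KacSurvey} V. G. Kac, Root systems, representations of quivers and invariant theory, in {\em Invariant theory (Montecatini, 1982)}, Lecture Notes in Math. 996, Springer, 1983, 74--108.

\bibitem{King} A. D. King, Moduli of representations of finite-dimensional algebras, {\em Quart. J. Math. Oxford} 45 (1994), 515--530.

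\bibitem{KinserWeist} R. Kinser and T. Weist, Tree normal forms for quiver representations, {\em Doc. Math.} 24 (2019); arXiv:1810.04977.

\bibitem{RingelSpecies} C. M. Ringel, Representations of $K$-species and bimodules, {\em J. Algebra} 41 (1976), 269--302.

\bibitem{RingelReflection} C. M. Ringel, Reflection functors for hereditary algebras, {\em J. London Math. Soc.} 21 (1980), 465--479.

\bibitem{RingelTree} C. M. Ringel, Exceptional modules are tree modules, {\em Linear Algebra Appl.} 275/276 (1998), 471--493.

\bibitem{RingelProblem} C. M. Ringel, Combinatorial representation theory: history and future, in {\em Representations of algebras}, Vol. I, Beijing Normal Univ. Press, 2002, 122--144.

\bibitem{RingelKronecker} C. M. Ringel, Indecomposable representations of the Kronecker quivers, {\em Proc. Amer. Math. Soc.} 141 (2013), 115--121.

\bibitem{Sergeichuk} V. V. Sergeichuk, Canonical matrices for linear matrix problems, {\em Linear Algebra Appl.} 317 (2000), 53--102.

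\bibitem{Seshadri} C. S. Seshadri, Quotient spaces modulo reductive algebraic groups, {\em Ann. of Math.} 95 (1972), 511--556.

\bibitem{WeistKronecker} T. Weist, Tree modules of the generalized Kronecker quiver, {\em J. Algebra} 323 (2010), 1107--1138.

\bibitem{WeistTree} T. Weist, Tree modules, {\em Bull. London Math. Soc.} 44 (2012), 882--898.

\bibitem{WeistRecursive} T. Weist, On the recursive construction of indecomposable quiver representations, {\em J. Algebra} 443 (2015); arXiv:1310.2757.

\bibitem{Wiedemann} M. Wiedemann, Quiver representations of maximal rank type and an application to representations of a quiver with three vertices, {\em Bull. London Math. Soc.} 40 (2008), 479--492.

\end{thebibliography}

\end{document}
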